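\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathrm P}
\newcommand{\E}{\mathrm E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A classification of Markov processes with the time-inversion property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Markov processes on a cone of $\R^n$, with positive continuous transition densities, that remain homogeneous under time-inversion. They are the $h$-transforms of skew-products of a Bessel process with an independent angular Markov process, the radius being measured by a homogeneous gauge. The representation is essentially unique, and homogeneity under a single initial law already implies it. No symmetry, isotropy, differentiability or continuity of paths is assumed. The proof solves the Chapman--Kolmogorov equation for the kernel that Lawi's criterion leaves undetermined. As an application we list the processes on finitely many rays. The examples include generalized Dunkl processes for arbitrary root systems.
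\end{abstract}

\section{Introduction}

Let $X=\{(X_t,t\ge0);\ (\P_x)_{x\in E}\}$ be a conservative, time-homogeneous Markov process on a cone $E\subset\R^n\setminus\{0\}$, with transition function $P_t$. Fix $\alpha>0$ and put
\begin{equation}
Y_t=t^\alpha X_{1/t},\qquad t>0.
\end{equation}
The process $Y$ always has the Markov property. We call it homogeneous if the conditional law of $Y_t$ given $Y_s$, $s<t$, can be chosen to depend on the two times only through $t-s$.

\begin{definition}
We say that $X$ has the \emph{time-inversion property of degree $\alpha$} if $Y$ is homogeneous under every $\P_x$.
\end{definition}

Watanabe \cite{Wa} showed that, among conservative diffusions on $\R_+$, the property of degree 1 singles out the Bessel processes in the wide sense. In $\R^n$, Gallardo and Yor \cite{GY} found a form of the transition densities that implies the property and covers the Dunkl and Wishart processes. Lawi \cite{La} proved that for positive, twice differentiable densities such a form is also necessary, up to an $h$-transform. His criterion tests densities that are already known. It does not say which processes pass the test, because it contains a kernel $\Phi$ that is constrained, beyond a scaling relation, only by the nonlinear Chapman--Kolmogorov equation.

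Later work has treated parts of this question. Vuolle-Apiala \cite{VA} studied rotation invariant self-similar diffusions, and Alili and Aylwin \cite{AA} skew Bessel processes. Alili, Chaumont, Graczyk and \.Zak \cite{ACGZ} constructed space inversions for transient processes with the property. The closest work known to us is Aylwin's thesis \cite{Ay}, which we could not consult and describe from memory. Under certain restrictions it characterizes the processes on $\R_+$ and on $\R$. In $\R^n$ it restricts the possible jumps, shows that a suitable function of the process is a Bessel process, and builds examples as skew-products. The present paper proves that in every dimension, up to $h$-transforms, skew-products are the only examples. It also determines what they can do at the origin and shows that the representation is essentially unique.

The main theorem is stated in Section \ref{sec:main} and proved in Section \ref{sec:proof}. The central step turns the Chapman--Kolmogorov equation into a linear differential equation for a commuting family of contractions, from which the angular semigroup is constructed. Section \ref{sec:rays} makes the classification explicit on finitely many rays, and Section \ref{sec:examples} contains examples. The facts about Bessel processes that we use are collected in the appendix.

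\section{Time-inversion and Bessel skew-products}\label{sec:main}

Let $E=\{c\,\xi:\ c>0,\ \xi\in S\}$, where $S$ is a Borel subset of the unit sphere. Let $\sigma$ be a finite measure on $S$ that charges every non-empty relatively open set.

A \emph{gauge} is a continuous function $N:E\to(0,\infty)$ with $N(\lambda^\alpha x)=\lambda N(x)$ for $\lambda>0$. It provides polar coordinates $r=N(x)$, $\xi=x/\|x\|$. We write $x=(r,\xi)$ and $y=(r',\eta)$ throughout. The measure
$$
m(dx)=\frac{dr}{r}\,\sigma(d\xi)
$$
does not depend on the gauge and is invariant under dilations. If $\sigma$ is the surface measure, $m$ is a multiple of $\|x\|^{-n}dx$. Our assumptions are:
\begin{itemize}
\item[(H1)] $P_t(x,dy)=p_t(x,y)\,m(dy)$, with $p$ positive and continuous on $(0,\infty)\times E\times E$;
\item[(H2)] $P_t(x,\cdot)\to\delta_x$ weakly as $t\to0$, for every $x\in E$.
\end{itemize}
The second holds for any right-continuous process. Under $\P_x$, the transition densities of $Y$ with respect to $m$ are
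\begin{equation}\label{eq:q}
q^{(x)}_{s,t}(a,b)=\frac{p_{1/t}(x,b/t^\alpha)\ p_{1/s-1/t}(b/t^\alpha,a/s^\alpha)}{p_{1/s}(x,a/s^\alpha)}.
\end{equation}

An operator $M$ on $S$ acts on densities $f\in L^1(\sigma)$ from the right and on functions $\ell\in L^\infty(\sigma)$ from the left, so that $\langle fM,\ell\rangle=\langle f,M\ell\rangle$. The \emph{conjugate} of a positive operator $M$ by a Borel function $\phi:S\to(0,\infty)$ is $\ell\mapsto\phi^{-1}M(\phi\ell)$.

\begin{definition}
An \emph{angular semigroup} is a strongly continuous semigroup $(Q_u,u\ge0)$ of positive contractions of $L^1(\sigma)$. An \emph{invariant density} is a probability density $\pi$, positive $\sigma$-a.e., with $\pi Q_u=\pi$ for all $u$. We then write $f\Pi=\langle f,1\rangle\,\pi$.
\end{definition}

An angular semigroup describes a Markov process $\Theta$ on $S$ that may be killed. If there is an invariant density, it is not killed. Under $\P^\nu_r$, let $R$ be a Bessel process of index $\nu>-1$ started at $r$, instantaneously reflected at $0$ if $\nu<0$. Let $T_0$ be its hitting time of $0$, and $A_t=\int_0^tR_s^{-2}ds$.

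\begin{definition}\label{def:skew}
Take a gauge $N$, an index $\nu>-1$, an angular semigroup $Q$ and, if $\nu<0$, an invariant density $\pi$. The \emph{Bessel skew-product} with these data is the semigroup
\begin{equation}\label{eq:skew}
K_tF(r,\cdot)=\E^\nu_r\Big[1_{\{t<T_0\}}\,Q_{A_t}F(R_t,\cdot)+1_{\{t\ge T_0\}}\,\Pi F(R_t,\cdot)\Big].
\end{equation}
We call $X$ an \emph{$h$-transform} of $K$ if there are a Borel function $h:E\to(0,\infty)$ and $\kappa\in\R$ such that $P_tF=e^{-\kappa t}h^{-1}K_t(hF)$ $m$-a.e., for all $t>0$ and $F\ge0$.
\end{definition}

Thus $K$ describes the process $(R_t,\Theta_{A_t})$, with $\Theta$ independent of $R$. After a visit to the origin, the angle has forgotten its past and has density $\pi$. Set
$$
\gamma_t(r,r')=\frac{r'^2}{t}\exp\Big(-\frac{r^2+r'^2}{2t}\Big).
$$
By the appendix, (\ref{eq:skew}) is equivalent to
\begin{gather}
K_tF(r,\cdot)=\int_0^\infty\Big(\frac{r'}r\Big)^\nu\gamma_t(r,r')\,\Psi\Big(\frac{rr'}t\Big)F(r',\cdot)\,\frac{dr'}{r'},\label{eq:KPsi}\\
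\Psi(z)=\int_0^\infty e^{-\nu^2u/2}\,Q_u\,\Lambda_z(du)+\big(I_\nu(z)-I_{|\nu|}(z)\big)\,\Pi,\label{eq:Psi}
\end{gather}
where $I_\nu$ is the modified Bessel function and $\Lambda_z$ the Hartman--Watson measure. The last term is absent for $\nu\ge0$. In particular, a skew-product of index $\nu>0$ is an $h$-transform of the one of index $0$ with angular semigroup $e^{-\nu^2u/2}Q_u$.

\begin{theorem}\label{thm:main}
Under {\rm(H1)} and {\rm(H2)}, the following are equivalent.
\begin{itemize}
\item[{\rm(a)}] $Y$ is homogeneous for at least one Markov process $(X_t,t>0)$ with transition function $P_t$, that is, under at least one initial law or entrance law.
\item[{\rm(b)}] $X$ has the time-inversion property of degree $\alpha$.
\item[{\rm(c)}] There are a gauge $N$, a real $\kappa$ and positive continuous functions $h,\Phi$ such that
\begin{equation}\label{eq:form}
p_t(x,y)=e^{-\kappa t}\,\frac{h(y)}{h(x)}\ \gamma_t(r,r')\ \Phi\Big(\frac{rr'}t;\xi,\eta\Big).
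\end{equation}
\item[{\rm(d)}] $X$ is an $h$-transform of a Bessel skew-product of index $\nu\in(-1,0]$.
\end{itemize}
In {\rm(d)}, the gauge and the numbers $\nu,\kappa$ are unique, and $Q$ and $\Pi$ are unique up to a common conjugation. After conjugation by a function that does not depend on $z$, $\Phi(z;\cdot,\cdot)$ is the kernel of the operator {\rm(\ref{eq:Psi})} for almost every $z$.
\end{theorem}

Formula (\ref{eq:form}) is the form found in \cite{GY,La}, with their function $\rho$ equal to $-N^2/2$. So the equivalence of (b) and (c) is Lawi's theorem, here without differentiability and with the added information that $\rho<0$. The main new statement is that (c) implies (d). When $Q$ is the heat semigroup of a compact manifold, the first term of (\ref{eq:Psi}) corresponds to Cheeger's formula \cite{Che} for the heat kernel of a cone.

Recall that $X$ is semi-stable of index $\alpha/2$ if $p_{\lambda^2t}(\lambda^\alpha x,\lambda^\alpha y)=p_t(x,y)$ for all $\lambda>0$. It is noted in \cite{La} that this does not imply the time-inversion property. The exact condition is the following.

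\begin{corollary}\label{cor:ss}
Let $X$ be semi-stable of index $\alpha/2$ and satisfy {\rm(H1)} and {\rm(H2)}. Then $X$ has the time-inversion property of degree $\alpha$ if and only if $P_t$ is itself a Bessel skew-product, of some index $\nu>-1$ and with a conservative angular semigroup.
\end{corollary}

\begin{remark}
Sufficiency needs no densities (Proposition \ref{prop:free}), but necessity requires some hypothesis like (H1). Indeed, let $X_t=(Z_t,c+t)$, where $c>0$ and $Z$ is any homogeneous Markov process. The last coordinate of $tX_{1/t}$ is $ct+1$. Time can be read off the state, so the inverted process is homogeneous whatever $Z$ is.
\end{remark}

\section{Proof of the Theorem}\label{sec:proof}

The homeomorphism $x\mapsto\|x\|^{1/\alpha-1}x$ of $E$ reduces all statements to the case $\alpha=1$, which we assume in this section. Then $\lambda x=(\lambda r,\xi)$. For $0<s<t$ we write $\delta=t-s$.

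\subsection{Sufficiency}

We show that (d) implies (b), which trivially implies (a). For positive numbers $r,a,b$, a direct computation gives
\begin{equation}\label{eq:gauss}
\gamma_{1/t}(r,b/t)\ \gamma_{\delta/(st)}(b/t,a/s)=e^{-\delta r^2/2}\,\gamma_\delta(a,b)\ \gamma_{1/s}(r,a/s).
\end{equation}
Assume (d) and define $\psi_t(x,y)>0$ by
\begin{equation}\label{eq:psi}
p_t(x,y)=e^{-\kappa t}\,\frac{h(y)\,r'^\nu}{h(x)\,r^\nu}\ \gamma_t(r,r')\,\psi_t(x,y).
\end{equation}
By (\ref{eq:KPsi}) and the separability of $L^1(\sigma)$, for each $t$ and almost all $(r,r')$ the function $\psi_t((r,\cdot),(r',\cdot))$ is a kernel of $\Psi(rr'/t)$. Hence, for any fixed $\lambda,\mu,t>0$,
\begin{equation}\label{eq:psiinv}
\psi_{\lambda\mu t}(\lambda x,\mu y)=\psi_t(x,y)\qquad m\otimes m\text{-a.e.}
\end{equation}
Inserting (\ref{eq:gauss})--(\ref{eq:psiinv}) in (\ref{eq:q}), we find for almost all $(x,a,b)$
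$$
q^{(x)}_{s,t}(a,b)=e^{-\delta N(x)^2/2}\ \frac{\psi_1(x,b)}{\psi_1(x,a)}\ \gamma_\delta\big(N(a),N(b)\big)\,\psi_\delta(b,a).
$$
So $q^{(x)}_{s+c,t+c}(a,b)=q^{(x)}_{s,t}(a,b)$ almost everywhere, for each $c>0$. Both sides are continuous and $m$ has full support, so the equality holds everywhere.

\subsection{Necessity}

We prove in turn that (a) implies (b), (c) and (d).

\subsubsection{The starting point}

Assume (a). By (H1), the law of $X_t$ has a density $\mu_t$ with $0<\mu_t<\infty$ a.e. The transition densities of $Y$ are
$$
\frac{\mu_{1/t}(b/t)}{\mu_{1/s}(a/s)}\ \bar p_{s,t}(a,b),\qquad\text{where}\quad\bar p_{s,t}(a,b)=p_{1/s-1/t}(b/t,a/s).
$$
The law of $Y_s$ is equivalent to $m$, so a common shift of $s$ and $t$ changes these densities only on a null set. For $s<t<T$, the factors $\mu$ cancel in the ratio
$$
\bar p_{s,t}(a,b)\ \bar p_{t,T}(b,y)\,/\,\bar p_{s,T}(a,y).
$$
This ratio is therefore unchanged by a common shift of $s,t,T$, almost everywhere and then everywhere by continuity. Take $y=Tx$ and let $T\to\infty$. Since $Tx/(T+c)\to x$, we get $q^{(x)}_{s+c,t+c}=q^{(x)}_{s,t}$ for every $x$ and $c>0$. This proves (b).

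\subsubsection{The kernel $\Phi$}

We now know that $l_t=\ln p_t$ has the following property:
\begin{equation}\label{eq:FE}
l_{1/t}(x,b/t)+l_{\delta/(st)}(b/t,a/s)-l_{1/s}(x,a/s)\quad\text{depends only on }(\delta,x,a,b).
\end{equation}
This condition is linear in $l$. Substitution shows that it holds for functions of three types:
\begin{itemize}
\item[(I)] $\chi(y)-\chi(x)-\kappa t$;
\item[(II)] $(\rho(x)+\rho(y))/t$, where $\rho(\lambda x)=\lambda^2\rho(x)$;
\item[(III)] $F(x,y/t)$, where $F(\lambda x,y)=F(x,\lambda y)$.
\end{itemize}

\begin{proposition}\label{prop:FE}
Every continuous solution of {\rm(\ref{eq:FE})} is a sum of functions of these three types, with $\chi,\rho,F$ continuous.
\end{proposition}

\begin{proof}
All the functions introduced below are continuous.

\emph{Step 1.} Fix $x_0$ and let $\Delta(t,x,b)=l_{1/t}(x,b/t)-l_{1/t}(x_0,b/t)$. By (\ref{eq:FE}), for all $s<t$, $c>0$ and $a,b$,
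$$
\Delta(t+c,x,b)-\Delta(t,x,b)=\Delta(s+c,x,a)-\Delta(s,x,a).
$$
This increment thus depends only on $(c,x)$. It is additive in $c$, so it equals $c\rho(x)$ for some $\rho$. Consequently
\begin{equation}\label{eq:dec}
l_{1/t}(x,b/t)=t\rho(x)+F(x,b)+G(t,b)
\end{equation}
for some $F$ and $G$. For any solution written in this way, (\ref{eq:FE}) with $a$ replaced by $\delta a$ says that
\begin{equation}\label{eq:star}
\Big(\frac{t^2}\delta-t\Big)\rho(b/t)+F(b/t,ta)+G(t,b)+G(st/\delta,ta)-G(s,\delta a)
\end{equation}
does not depend on $t>\delta$, where $s=t-\delta$.

\emph{Step 2.} Subtract from (\ref{eq:star}) the same expression with $b'$ in place of $b$. The last two terms cancel. What is left is affine in $1/\delta$, with slope $t^2(\rho(b/t)-\rho(b'/t))$. Comparing two values of $t$ for all small $\delta$ shows that this slope does not depend on $t$. Thus $\rho(\lambda b)=\lambda^2\rho(b)+c(\lambda)$.

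Computing $\rho(2\lambda b)$ in two ways gives $c(\lambda)=(\lambda^2-1)c(2)/3$. Hence $\rho+c(2)/3$ is homogeneous of degree 2. We move the constant into $G$ and subtract a solution of type (II). We may therefore assume $\rho=0$. After changing $F$, we may also assume $G(1,\cdot)=0$.

\emph{Step 3.} Write $\equiv$ for equality up to a term that does not depend on $b$. The difference taken in Step 2, compared at $t$ and at $1$, now gives
$$
G(t,b)\equiv F(b,a)-F(b/t,ta)\qquad\text{for every }a.
$$
Hence $G(tt',b)\equiv G(t,b)+G(t',b/t)$. Put $g(v,b)=G(e^v,b)$ and $\bar g(b)=\int_0^1g(w,b)\,dw$, so that $g(v+w,b)\equiv g(v,b)+g(w,e^{-v}b)$. Integrating over $w\in[0,1]$ and using the same relation once more, we obtain
\begin{align*}
g(v,b)&\equiv\bar g(b)-\bar g(e^{-v}b)+\int_0^v\big(g(w+1,b)-g(w,b)\big)\,dw\\
&\equiv\bar g(b)-\bar g(e^{-v}b)+\int_0^vg(1,e^{-w}b)\,dw\ =\ \chi(e^{-v}b)-\chi(b),
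\end{align*}
where $\chi(b)=-\bar g(b)-\int_0^{\ln\|b\|}g(1,e^wb/\|b\|)\,dw$. So $l_t(x,y)=F(x,y/t)+\chi(y)-\chi(y/t)+\theta(t)$ for some $\theta$. Subtracting $\chi(y)-\chi(x)$ and changing $F$, we may assume
$$
l_t(x,y)=F(x,y/t)+\theta(t).
$$

\emph{Step 4.} Now (\ref{eq:star}) shows that $F(b/t,ta)-F(b,a)$ depends on $t$ alone. It is additive in $\ln t$, so it equals $2\beta\ln t$ for some $\beta$. Subtract the type (I) solution $\beta\ln(\|y\|/\|x\|)$. This replaces $F(x,b)$ by $F(x,b)-\beta\ln(\|b\|/\|x\|)$ and modifies $\theta$. The new $F$ is of type (III), and we subtract it as well.

We are left with $l_t=\theta(t)$. For $u=1/t$ and $u+v=1/s$, condition (\ref{eq:FE}) reads
$$
\theta(u)+\theta(v)-\theta(u+v)=j\Big(\frac v{u(u+v)}\Big)
$$
for some function $j$. The left side is symmetric in $(u,v)$, and $\big(\frac v{u(u+v)},\frac u{v(u+v)}\big)$ takes every value in $(0,\infty)^2$. So $j$ is constant and $\theta$ is affine. An affine $\theta$ is a sum of solutions of types (I) and (III).
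\end{proof}

\subsubsection{The gauge $N$}

By Proposition \ref{prop:FE}, $p_t(x,y)=e^{\chi(y)-\chi(x)-\kappa t}\,k^0_t(x,y)$, where
$$
k^0_t(x,y)=\exp\Big(\frac{\rho(x)+\rho(y)}t+F(x,y/t)\Big).
$$
We claim that $\rho<0$. Fix $x$. Let $O$ be a neighbourhood of $x$ so small that $\chi$ is bounded on $O\cup2O$, $x\notin\overline{2O}$ and $2x\notin\overline O$. By (H2), as $t\to0$ the integral of $k^0_t(x,y)$ over $y\in O$ stays bounded away from $0$. By (H2) again, the integrals over $y\in O$ of the two functions
\begin{align*}
k^0_{2t}(x,2y)&=k^0_t(x,y)\,e^{(\rho(y)-\rho(x)/2)/t},\\
k^0_{2t}(2x,y)&=k^0_t(x,y)\,e^{(\rho(x)-\rho(y)/2)/t}
\end{align*}
tend to $0$. If $\rho(x)>0$, the first exponent is positive on a small $O$, which is a contradiction. So $\rho\le0$ everywhere. If $\rho(x)=0$, the second exponent is then non-negative, which is again a contradiction.

Thus $N=\sqrt{-2\rho}$ is a gauge. In its polar coordinates, (c) holds with $h=e^\chi/N$ and $\Phi(z;\xi,\eta)=z^{-1}\exp F((1,\xi),(z,\eta))$.

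\subsubsection{The index $\nu$}

From now on we assume (c). Put $k_t(x,y)=\gamma_t(r,r')\Phi(rr'/t;\xi,\eta)$, and regard $\Phi(z)$ as a kernel on $(S,\sigma)$. The Chapman--Kolmogorov equation $k_2k_2=k_4$, between the radii $2a$ and $2b$, becomes
\begin{equation}\label{eq:W}
\int_0^\infty r\,e^{-r^2/2}\,\Phi(ar)\,\Phi(br)\,dr=e^{(a^2+b^2)/2}\,\Phi(ab).
\end{equation}
It holds for almost all $(a,b,\xi,\eta)$. By Fatou's lemma and continuity, it holds everywhere with $\le$ in place of equality. For the scalar solution $\Phi=I_\nu$, this is Weber's second exponential integral.

So far we have no bound on the kernels $\Phi(z)$. The next lemma supplies one. Its normalizing function $L$ is a proximate order in the sense of Valiron (see \cite{BGT}), which we construct directly.

\begin{lemma}\label{lem:H}
There are $\nu\in\R$ and a lower semicontinuous function $H:E\to(0,\infty]$, finite $m$-a.e., such that $H(\lambda x)=\lambda^\nu H(x)$ and $k_tH\le H$ for all $\lambda,t>0$.
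\end{lemma}

\begin{proof}
Fix $\eta_0\in S$ and let $\omega_\varepsilon(x)=\Phi(\varepsilon r;\xi,\eta_0)$. The inequality in (\ref{eq:W}), with $a=r/\sqrt t$ and $b=\varepsilon\sqrt t$, gives
\begin{equation}\label{eq:super}
k_t\,\omega_\varepsilon\le e^{t\varepsilon^2/2}\,\omega_\varepsilon.
\end{equation}
Choose a compact $C\subset E$ with $m(C)>0$ and put $U(\varepsilon)=\int_C\omega_\varepsilon\,dm$. For $\varepsilon\le1$, (\ref{eq:super}) yields
\begin{equation}\label{eq:harnack}
\omega_\varepsilon(x)\ge c(x)\,U(\varepsilon),\qquad c(x)=e^{-1/2}\min_{y\in C}k_1(x,y),
\end{equation}
and $c$ is positive and continuous. Integrating (\ref{eq:harnack}) over $2C$ and over $C/2$ shows that $U(2\varepsilon)/U(\varepsilon)$ and $U(\varepsilon/2)/U(\varepsilon)$ are bounded away from $0$ for $\varepsilon\le1$. Hence $\ln U(e^{-v})=O(1+v)$ for $v\ge0$. Define $\nu$ by requiring that the continuous function $J(v)=\ln U(e^{-v})+\nu v$ satisfy $\liminf_{v\to\infty}J(v)/v=0$.

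Take $v_i\to\infty$ with $J(v_i)/v_i\to0$. For each $\beta>0$ choose $C_\beta\ge1$ such that $C_\beta+\beta v$ dominates $-J(v)$ for all $v$, and $|J(v)|$ at the points $v_i$. Set
$$
b_0(v)=\inf_{\beta>0}(C_\beta+\beta v),\qquad b(v)=\sqrt{(1+v)\,b_0(v)}.
$$
Then $b$ is concave and increases to infinity, with $b(v)=o(v)$ and $b_0=o(b)$. In particular $\liminf J/b=0$. Let
$$
\bar J(v)=\min_{w\ge0}\big(J(w)+|b(v)-b(w)|\big).
$$
The minimum exists because $J+b\to\infty$. We have $\bar J\le J$ and $|\bar J(v)-\bar J(w)|\le|b(v)-b(w)|$. It follows that $\bar J(v+w)-\bar J(v)\to0$ as $v\to\infty$ for fixed $w$, and that $\bar J=J$ at every minimizer. As $v$ varies the minimizers form an unbounded set, since otherwise $J\ge\bar J\ge b-\text{const}$. Therefore $L(\varepsilon)=\varepsilon^\nu\exp\bar J(-\ln\varepsilon)$ satisfies
$$
\lim_{\varepsilon\to0}\frac{L(\lambda\varepsilon)}{L(\varepsilon)}=\lambda^\nu,\qquad\liminf_{\varepsilon\to0}\frac{U(\varepsilon)}{L(\varepsilon)}=1.
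$$

Let $H_0=\liminf_{\varepsilon\to0}\omega_\varepsilon/L(\varepsilon)$. This function is homogeneous of degree $\nu$, and $H_0\ge c$ by (\ref{eq:harnack}). Fatou's lemma gives $k_tH_0\le H_0$ and $\int_CH_0\,dm\le1$. So $k_1H_0$ is finite at some point, and $H_0$ is finite a.e. Finally, let $H$ be the largest lower semicontinuous minorant of $H_0$. It is homogeneous and $H\ge c$. The function $k_tH_0$ is a lower semicontinuous minorant of $H_0$, so $k_tH\le k_tH_0\le H$.
\end{proof}

Write $H=r^\nu\phi(\xi)$ and discard the null set $\{\phi=\infty\}$. Let $\tilde\Phi(z;\xi,\eta)=\Phi(z;\xi,\eta)\phi(\eta)/\phi(\xi)$, which still satisfies (\ref{eq:W}). The kernels
\begin{equation}\label{eq:ktilde}
\tilde k_t(x,y)=k_t(x,y)\,\frac{H(y)}{H(x)}=\Big(\frac{r'}r\Big)^\nu\gamma_t(r,r')\,\tilde\Phi\Big(\frac{rr'}t;\xi,\eta\Big)
\end{equation}
form a semi-stable sub-Markov transition function, and $P_t$ is an $h$-transform of it. Since $H/h$ is lower semicontinuous, (H2) shows that the mass given by $\tilde k_t(x,\cdot)$ to any neighbourhood of $x$ tends to $1$ as $t\to0$.

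\subsubsection{The semigroup $Q$}

Consider the law of the angle at time $t$ under $\tilde k$, starting from radius $1$. Its kernel is
\begin{equation}\label{eq:V}
V_t=\int_0^\infty g_t(z)\,\tilde\Phi(z)\,\frac{dz}z,\qquad g_t(z)=t^{1+\nu}z^{2+\nu}\exp\Big(-\frac1{2t}-\frac{tz^2}2\Big).
\end{equation}
Each $V_t$ is a contraction of $L^1(\sigma)$ with a strictly positive kernel, and $V_t(\xi,\cdot)\to\delta_\xi$ weakly as $t\to0$. Any polynomial in $z$ times $g_t$ is dominated by a multiple of $g_{t/2}$. Hence $t\mapsto V_t$ is smooth on $(0,\infty)$ in operator norm.

We use the differential operators
$$
\cB=(z\partial_z)^2-z^2,\qquad\cG=2t^2\partial_t^2+\big(2(1-\nu)t-1\big)\partial_t.
$$
Differentiation gives
\begin{equation}\label{eq:GB}
\cG g=\tfrac12(\cB-\nu^2)\,g,
\end{equation}
both sides being equal to $\frac12\big[(2-tz^2)(2+2\nu-tz^2)-2tz^2-z^2\big]\,g_t(z)$.

\begin{lemma}\label{lem:comm}
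For all $s,t>0$, $V_sV_t=V_tV_s$ and $(\cG V)_s\,V_t=V_s\,(\cG V)_t$.
\end{lemma}

\begin{proof}
Fix non-negative $f\in L^1$ and $\ell\in L^\infty$, and let
$$
F(z,z')=\langle f\tilde\Phi(z)\tilde\Phi(z'),\ell\rangle,\qquad F_0(z)=\langle f\tilde\Phi(z),\ell\rangle.
$$
The integral of $F$ against $g_s(z)g_t(z')\,dz\,dz'/(zz')$ is $\langle fV_sV_t,\ell\rangle<\infty$. So $F$ is locally integrable, and similarly $F_0$ is finite a.e. In the coordinates $z=\sqrt v\,e^w$, $z'=\sqrt v\,e^{-w}$, equation (\ref{eq:W}) with $a=e^w/\sqrt{2\lambda}$ and $b=e^{-w}/\sqrt{2\lambda}$ reads
$$
\int_0^\infty e^{-\lambda v}F(v,w)\,dv=\frac1\lambda\,\exp\Big(\frac{\cosh2w}{2\lambda}\Big)\,F_0\Big(\frac1{2\lambda}\Big)\qquad\text{for a.e. }(\lambda,w).
$$
The right side is even in $w$. By uniqueness of Laplace transforms, $F(z,z')=F(z',z)$ a.e., which proves the first identity.

Differentiating the right side in $w$ multiplies it by $\lambda^{-1}\sinh2w$. For $\chi\in C_c^\infty(\R)$, uniqueness of Laplace transforms therefore gives
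$$
-\int\chi'(w)F(v,w)\,dw=\int_0^v\!\!\int\chi(w)\sinh(2w)\,F(v',w)\,dw\,dv'\qquad\text{for a.e. }v.
$$
Thus $\partial_v\partial_wF=\sinh(2w)F$ in the sense of distributions. Since
$$
\cB_z-\cB_{z'}=2v\,(\partial_v\partial_w-\sinh2w),
$$
we obtain $\cB_zF=\cB_{z'}F$.

The operator $\cB$ is formally symmetric for $dz/z$. Test the last equation against $g^i_s(z)g^i_t(z')$, where $g_t^i(z)=\chi(i^{-1}\ln z)g_t(z)$ and $\chi=1$ near $0$. The functions $g^i_t$ and $\cB g^i_t$ are dominated by a multiple of $g_{t/2}$, uniformly in $i\ge1$. We may therefore let $i\to\infty$, and (\ref{eq:GB}) gives the second identity.
\end{proof}

\begin{lemma}\label{lem:ode}
Let $y$ be a $C^2$ function from $(0,1]$ to a Banach space, with $\cG y$ bounded. Then $y(0+)$ exists. If moreover $\cG y(t)\to-y_1$ as $t\to0$, then $y(t)=y(0+)+ty_1+o(t)$.
\end{lemma}

\begin{proof}
With $M(t)=t^{1-\nu}e^{1/(2t)}$ we have $\cG y=2t^2M^{-1}(My')'$. Hence
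$$
y'(t)=\frac1{M(t)}\Big(M(1)\,y'(1)-\int_t^1\cG y(s)\,\frac{M(s)}{2s^2}\,ds\Big).
$$
As $t\to0$, $M(t)\to\infty$ and $\int_t^1M(s)/(2s^2)\,ds\sim M(t)$. So $y'$ is bounded, and under the second assumption it tends to $y_1$.
\end{proof}

We shall use Chernoff's product theorem \cite[Theorem III.5.2]{EN} in the following form. Let $V_t$, $t\ge0$, be contractions of a Banach space, with $V_0=I$. Suppose that $f\cA=\lim_{t\to0}(fV_t-f)/t$ exists for $f$ in a dense subspace $D$, and that $D(I-\cA)$ is dense. Then the closure of $\cA$ generates a strongly continuous semigroup $Q$, and $Q_u$ is the strong limit of $(V_{u/i})^i$ as $i\to\infty$.

\begin{proposition}\label{prop:Q}
Let $D$ be the linear span of $\{f_0V_s:\ f_0\in L^1,\ s>0\}$. Then $D$ is dense, and $V_t\to I$ strongly as $t\to0$. There is an angular semigroup $Q$, commuting with every $V_t$, whose generator $\cA$ is defined on $D$ and satisfies
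\begin{equation}\label{eq:GA}
\cG(fV_t)=-f\cA V_t,\qquad f\in D.
\end{equation}
\end{proposition}

\begin{proof}
For $f=f_0V_s$, Lemma \ref{lem:comm} gives
\begin{equation}\label{eq:Gf}
\cG(fV_t)=f_0(\cG V)_s\,V_t,
\end{equation}
which is bounded in $t$. By Lemma \ref{lem:ode}, $fV_t$ converges in $L^1$ as $t\to0$. The limit is $f$, because $V_t\ell\to\ell$ boundedly and pointwise for every bounded continuous $\ell$.

Apply this to the strictly positive function $f=1V_1$. For bounded continuous $\ell$,
$$
\|(\ell f)V_t-\ell\cdot(fV_t)\|_1\le\iint f(\xi)\,|\ell(\xi)-\ell(\eta)|\,V_t(\xi,\eta)\,\sigma(d\eta)\,\sigma(d\xi)\to0.
$$
So $(\ell f)V_t\to\ell f$. The functions $\ell f$ are dense in $L^1$. Hence $V_t\to I$ strongly, and $D$ is dense.

The right side of (\ref{eq:Gf}) now has a limit as $t\to0$. By Lemma \ref{lem:ode}, $f\cA=\lim(fV_t-f)/t$ exists for $f=f_0V_s$ and equals $-f_0(\cG V)_s$. This proves (\ref{eq:GA}).

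Suppose that $\ell\in L^\infty$ annihilates $D(I-\cA)$. Then $y(s)=V_s\ell$ satisfies $\cG y=-y$ in $L^\infty$. By Lemma \ref{lem:ode}, $y(s)$ converges in norm as $s\to0$. Its limit must be its weak$^*$ limit $\ell$. The same lemma then gives
$$
V_s\ell=(1+s)\,\ell+o(s).
$$
As $V_s$ is a contraction, $\ell=0$. So $D(I-\cA)$ is dense and Chernoff's theorem applies. The product formula shows that $Q_u$ is a positive contraction that commutes with every $V_t$.
\end{proof}

\subsubsection{The projection $\Pi$}

It remains to recover $V$ from $Q$. Let $W$ be a Brownian motion with drift $\nu$ started at $0$, and put
$$
\tau_u=e^{-2W_u}\Big(t-\int_0^ue^{2W_v}dv\Big),\qquad\zeta=\inf\{u:\ \tau_u=0\}.
$$
By It\^o's formula, $\tau$ is a diffusion with generator $\cG$, started at $t$. Let $R$ be the Bessel process attached to $W$ by Lamperti's relation (\ref{eq:lamperti}). Then $\zeta=A_t$ on $\{t<T_0\}$, and $\zeta=\infty$ otherwise.

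For $f\in D$ and $\ell\in L^\infty$, the function $\Xi(u,t)=\langle fV_tQ_u,\ell\rangle$ is bounded and continuous on $[0,\infty)^2$, and of class $C^{1,2}$ for $t>0$. Proposition \ref{prop:Q} gives $(\partial_u+\cG)\Xi=0$. So $\Xi(u\wedge\zeta,\tau_{u\wedge\zeta})$ is a bounded martingale. Since $D$ is dense,
\begin{equation}\label{eq:mart}
V_t=\E[Q_\zeta;\ \zeta\le u]+\E[V_{\tau_u};\ \zeta>u]\,Q_u.
\end{equation}

\begin{proposition}\label{prop:Pi}
There is an operator $\Pi$ such that, for all $t>0$,
\begin{equation}\label{eq:VQ}
V_t=\E^\nu_1[Q_{A_t};\ t<T_0]+\P^\nu_1(T_0\le t)\,\Pi.
\end{equation}
Either $\Pi=0$, or $-1<\nu<0$ and $f\Pi=\langle f,1\rangle\pi$ for an invariant density $\pi$ of $Q$.
\end{proposition}

\begin{proof}
If $\nu\ge0$, then $\zeta<\infty$ a.s. We let $u\to\infty$ in (\ref{eq:mart}) and take $\Pi=0$.

Let $\nu<0$. Then $e(t)=\P^\nu_1(T_0\le t)$ is positive and tends to $1$ as $t\to\infty$. Let $\P^*_t$ be the law of $\tau$, started at $t$ and conditioned on $\zeta=\infty$. These are the laws of one diffusion, the Doob transform of $\tau$ by $e$. From (\ref{eq:mart}), in the strong sense,
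$$
\Pi_t:=\frac{V_t-\E[Q_\zeta;\ \zeta<\infty]}{e(t)}=\lim_{u\to\infty}\E^*_t[V_{\tau_u}]\,Q_u.
$$
Since $T_0$ has no atoms, $\ln\tau_u+2W_u$ tends to the finite limit $\ln(t-T_0)$ a.s.\ on $\{\zeta=\infty\}$. Take two independent conditioned copies $\tau,\tau'$, started at $t$ and $t'$. Then
$$
\ln\tau_u-\ln\tau'_u=-2(W_u-W'_u)+O(1).
$$
The process $W-W'$ oscillates between $-\infty$ and $+\infty$, and conditioning on an event of positive probability does not change this. So the two copies meet a.s. By the coupling inequality, the total variation distance between the laws of $\tau_u$ and $\tau'_u$ tends to $0$. Hence $\Pi_t$ is a positive contraction $\Pi$ that does not depend on $t$. This proves (\ref{eq:VQ}), and shows that $V_t\to\Pi$ in norm as $t\to\infty$.

Letting $t\to\infty$ in (\ref{eq:mart}) gives $\Pi=\Pi Q_u$. The semigroup property and the scaling of $\tilde k$ give
$$
V_{t+s}=\int_0^\infty g_t(z)\,\tilde\Phi(z)\,V_{s/(tz)^2}\,\frac{dz}z.
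$$
Letting $s\to\infty$ and using Lemma \ref{lem:comm}, we obtain $\Pi=V_t\Pi=\Pi V_t$.

Suppose $\Pi\ne0$. Its range then contains a probability density $\pi$, and $\pi Q_u=\pi V_t=\pi$. The kernel of $V_t$ is strictly positive, so $\pi>0$ a.e. Now $\langle\pi,V_t1\rangle=1$ forces $V_t1=1$, and hence $\Pi1=1$. For any $f$, the function $f\Pi-\langle f,1\rangle\pi$ is therefore fixed by $V_1$ and has integral $0$. A strictly positive Markov kernel strictly decreases the $L^1$ norm of a function that takes both signs. So this function vanishes.

Finally, (\ref{eq:V}) and dominated convergence give $1=\|\pi V_t\|_1=o(t^{1+\nu})$ as $t\to\infty$. Hence $\nu>-1$.
\end{proof}

Define $\Psi$ by (\ref{eq:Psi}), omitting the last term if $\Pi=0$. By (\ref{eq:yor}) and (\ref{eq:after}), the right side of (\ref{eq:VQ}) equals $\int_0^\infty g_t(z)\Psi(z)\,dz/z$. Comparing with (\ref{eq:V}), we get
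$$
\int_0^\infty z^{1+\nu}e^{-tz^2/2}\big(f\tilde\Phi(z)-f\Psi(z)\big)\,dz=0,\qquad t>0,\ f\in L^1.
$$
By uniqueness of Laplace transforms, $f\tilde\Phi(z)=f\Psi(z)$ for a.e.\ $z$. Let $f$ run through the indicators of a countable algebra that generates the Borel sets of $S$. It follows that $\tilde\Phi(z)$ is the kernel of $\Psi(z)$ for a.e.\ $z$.

If $\Pi\ne0$, then by (\ref{eq:ktilde}) $\tilde k$ is a Bessel skew-product of index $\nu\in(-1,0)$. If $\Pi=0$, then $(r/r')^\nu\,\tilde k_t(x,y)$ is the Bessel skew-product of index $0$ with angular semigroup $e^{-\nu^2u/2}Q_u$. In both cases (d) holds, and so does the last assertion of the theorem.

\subsection{Uniqueness}

Take two representations as in (d) and mark the second with a star. The functions defined by (\ref{eq:psi}) satisfy
$$
\ln\frac{\psi^*_t(x,y)}{\psi_t(x,y)}=\frac{\rho(x)+\rho(y)}t+\chi(y)-\chi(x)-(\kappa-\kappa^*)\,t+2\ln\frac{N(y)}{N^*(y)},
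$$
where $\rho=((N^*)^2-N^2)/2$ and $\chi$ is a Borel function. By (\ref{eq:psiinv}) with $\mu=1$, for all $\lambda,t>0$ and almost all $(x,y)$,
$$
\frac{(\lambda-1)\rho(x)+(\lambda^{-1}-1)\rho(y)}t+\chi(x)-\chi(\lambda x)=(\kappa-\kappa^*)(\lambda-1)\,t.
$$
The dependence on $y$ shows that $\rho$ is constant, hence zero by homogeneity. Thus $N=N^*$. Varying $t$ then gives $\kappa=\kappa^*$, and shows that $\chi$ is a.e.\ a function of $\xi$ alone. With $\phi=e^\chi$ we obtain
$$
\langle f\Psi^*(z),\ell\rangle=\langle(f/\phi)\Psi(z),\phi\ell\rangle\qquad\text{for a.e. }z,
$$
whenever $f,\ell\ge0$ are bounded and vanish outside a set on which $\chi$ is bounded.

As $z\to0$, the first term of (\ref{eq:Psi}) stays bounded, while $I_\nu-I_{|\nu|}$ is equivalent to a positive multiple of $z^\nu$ if $-1<\nu<0$. Therefore $\nu=\nu^*$, and $\Pi^*$ is the conjugate of $\Pi$ by $\phi$ when $\nu<0$. The first terms of (\ref{eq:Psi}) then agree as well. By the injectivity noted in the appendix, $Q^*$ is the conjugate of $Q$ by $\phi$. This completes the proof of Theorem \ref{thm:main}.

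\subsection{The semi-stable case}

We prove Corollary \ref{cor:ss}. Sufficiency follows from the theorem. Conversely, let (\ref{eq:form}) be semi-stable. Then
$$
e^{-\kappa\lambda^2t}\,h(\lambda y)/h(\lambda x)=e^{-\kappa t}\,h(y)/h(x).
$$
So $\kappa=0$ and $h$ is homogeneous of some degree $\nu$. We may take $H=h$ in Lemma \ref{lem:H}, and then $\tilde k=p$ and $V_t1=1$. If $\nu<0$, (\ref{eq:VQ}) forces $\Pi\ne0$, so $\nu>-1$ and $Q$ has an invariant density. If $\nu\ge0$, it forces $Q_u1=1$ for some $u>0$, hence for all $u$. In both cases $Q$ is conservative, and the identity $\tilde\Phi=\Psi$ says that $P_t=K_t$.

\section{Application to processes on finitely many rays}\label{sec:rays}

Let $S$ be finite and let $\sigma$ be the counting measure. The classification then involves finitely many parameters, apart from the $h$-transform.

\begin{proposition}
Assume {\rm(H1)} and {\rm(H2)}. Then $X$ has the time-inversion property if and only if it is an $h$-transform of a Bessel skew-product whose angular process is a conservative Markov chain, and either
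\begin{enumerate}
\item $\nu\ge0$ and the chain is irreducible, or
\item $-1<\nu<0$ and $\pi$ is a positive invariant probability of the chain.
\end{enumerate}
\end{proposition}

\begin{proof}
In view of Theorem \ref{thm:main}, we only have to rewrite a skew-product of index $0$. Here $Q_u=e^{u\cA}$ for a sub-Markov rate matrix $\cA$, which is irreducible because $\Psi(z)$ has positive entries. By the Perron--Frobenius theorem, $\cA\phi=-\frac12\nu^2\phi$ for some $\nu\ge0$ and $\phi>0$. The conjugate of $e^{\nu^2u/2}Q_u$ by $\phi$ is conservative. By (\ref{eq:KPsi}) and (\ref{eq:Psi}), its skew-product of index $\nu$ differs from the original one by an $h$-transform.
\end{proof}

On one ray, $\Psi=I_\nu$. So $X$ is an $h$-transform of a multiple of $R^\alpha$, as in Watanabe's theorem, although continuity of the paths was not assumed.

On $\R\setminus\{0\}$, the gauges are $N(x)=c_\pm|x|^{1/\alpha}$ for $\pm x>0$. A two-state chain with invariant probability $\pi$ has $Q_u=\Pi+e^{-\lambda u}(I-\Pi)$ with $\lambda\ge0$. With $\mu=\sqrt{\nu^2+2\lambda}$, the full list of kernels is
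\begin{equation}
\Psi(z;\xi,\eta)=\pi(\eta)\,I_\nu(z)+\big(1_{\{\xi=\eta\}}-\pi(\eta)\big)\,I_\mu(z),\qquad\nu>-1,\quad\mu\ge|\nu|,\quad\mu>\nu.
\end{equation}
The skew Bessel processes of \cite{AA} have $\mu=-\nu$. The Dunkl processes have $\mu=\nu+1$ and uniform $\pi$. These one-dimensional cases are the ones studied in \cite{Ay}, and we claim no priority for them.

\section{Examples}\label{sec:examples}

\subsection{Arbitrary angular processes}

Skew-products were used as a source of examples in \cite{VA,Ay}. The next statement shows that time-inversion places no restriction on the angular process. Neither (H1) nor (H2) is assumed.

\begin{proposition}\label{prop:free}
Let $Q_u(\xi,d\eta)$ be a jointly measurable sub-Markov transition function on $S$. If $\nu<0$, assume that it is conservative and has an invariant probability $\pi$. Define $K$ at every point by {\rm(\ref{eq:skew})}. Then any conservative process with $P_t(x,dy)=e^{-\kappa t}h(x)^{-1}K_t(x,dy)\,h(y)$, where $0<h<\infty$, has the time-inversion property of degree $\alpha$.
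\end{proposition}

\begin{proof}
Start from $x=(r,\xi)$, and write $Y_s=(a,\eta')$ and $Y_{s+\delta}=(b,\eta)$. By (\ref{eq:KPsi}) and (\ref{eq:gauss}), their joint law is
$$
c_s(a,\eta')\ e^{-\delta r^2/2}\,\gamma_\delta(a,b)\ \Psi(rb;\xi,d\eta)\ \Psi(ab/\delta;\eta,d\eta')\ \frac{da}a\,\frac{db}b
$$
for a positive function $c_s$. For fixed $\delta$, a change of $s$ multiplies this law by a positive function of $(a,\eta')$ alone. The conditional law of $(b,\eta)$ given $(a,\eta')$ is therefore the same for all $s$.
\end{proof}

For instance, let $\nu\ge0$ and let $Z$ be a real L\'evy process independent of $R$. Then $X_t=R_t\exp(iZ_{A_t})$ is a planar process with the property of degree 1. The choice $Z_u=u$ gives a process that always winds in the same direction. Its angular semigroup has no densities and is not reversible.

\subsection{Generalized Dunkl processes}

Let $\Sigma_+$ be the positive part of a root system in $\R^n$, with reflections $s_\beta$. Let $k\ge\frac12$ and $\lambda\ge0$ be multiplicity functions. The generalized Dunkl process has generator
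$$
\mathcal Lf(x)=\frac12\Delta f(x)+\sum_{\beta\in\Sigma_+}k(\beta)\,\frac{\langle\nabla f(x),\beta\rangle}{\langle x,\beta\rangle}+\sum_{\beta\in\Sigma_+}\lambda(\beta)\,\frac{f(s_\beta x)-f(x)}{\langle x,\beta\rangle^2}
$$
on the complement $E$ of the walls. Its time-inversion property is obtained in \cite{La} when the roots are mutually orthogonal. That restriction can be removed.

\begin{proposition}
For every root system, this process has the time-inversion property of degree 1.
\end{proposition}

\begin{proof}
In Euclidean polar coordinates,
$$
\mathcal L=\frac12\,\partial_r^2+\frac{2\nu+1}{2r}\,\partial_r+\frac1{r^2}\,\cA,\qquad\nu=\frac n2-1+\sum_{\beta\in\Sigma_+}k(\beta)\ge0,
$$
where $\cA$ acts on the angle only. Let $\Theta$ be the minimal process generated by $\cA$, independent of $R$. Then $R_t\Theta_{A_t}$ solves the martingale problem for $\mathcal L$ until it leaves all compact subsets of $E$. On such subsets the coefficients are smooth and the jump rates are bounded, so the solution is unique up to that time. This time is infinite, since the projection of the process on a Weyl chamber is the radial Dunkl process, which does not reach the walls when $k\ge\frac12$ (see \cite{Chy}). Proposition \ref{prop:free} now applies with $h=1$ and $\kappa=0$.
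\end{proof}

\appendix
\section{Bessel processes and the Hartman--Watson law}

For the following facts see \cite{Yo} and \cite[Chapter XI]{RY}. Let $\nu\in\R$ and let $W$ be a Brownian motion with drift $\nu$ started at $0$. Lamperti's relation
\begin{equation}\label{eq:lamperti}
e^{W_u}=R\Big(\int_0^ue^{2W_v}dv\Big)
\end{equation}
defines a Bessel process of index $\nu$, started at $1$ and run until $T_0=\int_0^\infty e^{2W_v}dv$. The clock $A$ is the inverse of $u\mapsto\int_0^ue^{2W_v}dv$. If $\nu\ge0$, then $T_0=\infty$. If $\nu<0$, then $1/(2T_0)$ has the gamma law of parameter $|\nu|$ \cite{Du}.

The Hartman--Watson measure $\Lambda_z$, $z>0$, is the positive measure on $(0,\infty)$ defined by
\begin{equation}
\int_0^\infty e^{-\mu^2u/2}\,\Lambda_z(du)=I_{|\mu|}(z),\qquad\mu\in\R.
\end{equation}
For every real $\nu$,
\begin{equation}\label{eq:yor}
\P^\nu_r(R_t\in dr',\ A_t\in du,\ t<T_0)=\Big(\frac{r'}r\Big)^\nu\gamma_t(r,r')\ e^{-\nu^2u/2}\,\Lambda_{rr'/t}(du)\ \frac{dr'}{r'}.
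\end{equation}
For $-1<\nu<0$, subtracting this from the transition density of the reflected process gives
\begin{equation}\label{eq:after}
\P^\nu_r(R_t\in dr',\ T_0\le t)=\Big(\frac{r'}r\Big)^\nu\gamma_t(r,r')\ \big(I_\nu-I_{|\nu|}\big)\Big(\frac{rr'}t\Big)\ \frac{dr'}{r'}.
\end{equation}

Finally, the classical integral $\int_0^\infty e^{-z\cosh a}I_\mu(z)\,dz=e^{-\mu a}/\sinh a$, valid for $a>0$ and $\mu\ge0$, shows that
$$
\sinh a\int_0^\infty e^{-z\cosh a}\,\Lambda_z(du)\,dz=\frac a{\sqrt{2\pi u^3}}\,e^{-a^2/(2u)}\,du.
$$
By uniqueness of Laplace transforms in the variable $1/u$, a bounded continuous function $g$ with $\int g\,d\Lambda_z=0$ for almost every $z$ is identically zero.

\end{document}
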